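# The exact number of axioms of a congruence modular theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikebuchi gave a homological lower bound for the number of axioms of an equational theory presented by a complete rewriting system of degree zero or prime. We replace it by a bound ρ that is defined for every equational theory, is never smaller, and can be larger by any amount. Our main result is a matching upper bound. A finitely based congruence modular theory needs exactly max(ρ,1) axioms if it can be defined by absorption identities, and exactly max(ρ,2) otherwise. No weaker idempotent hypothesis can replace modularity.

## 1. Introduction

Signatures are one-sorted and algebras are nonempty. For a variety V of signature Σ, let μ(V) be the least size of an equational basis of V over Σ. If V is presented by a rewriting system R, then μ(V) is the least number of equations equivalent to R.

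### Previous results

Malbos and Mimram [12], extending work of Squier [18], bounded μ from below homologically. Ikebuchi [6] improved their bound as follows. Let R be a finite complete system. Its degree d is the gcd of the differences between the numbers of occurrences of a variable on the two sides of a rule. Let D(R) be the matrix that records, for each critical pair, the difference of the rule counts along its two normalizing paths. If d is zero or prime, then

$$\mu(V)\ \ge\ \#R-e(R),\tag{1}$$

where e(R) is the number of units in the Smith normal form of D(R) over ℤ/d. Equality can fail [6]. Ikebuchi later proved a higher-order analogue [7], and extended the underlying resolution to all dimensions, obtaining Morse inequalities [8].

Exact values are known for particular classes.

- Tarski and Green determined μ for theories of groups and of rings (see [15]), extending work of Higman and Neumann [5].
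- McKenzie [14] determined the one-based varieties of lattices.
- Padmanabhan and Quackenbush [17] obtained small bases from Mal'cev conditions. In particular, finitely based varieties that are both congruence distributive and congruence permutable are one-based.

### Results

Let Λ be the free associative ring on symbols $f_i$, where f∈Σ and 1≤i≤arity(f). In the manner of Fox [3], define derivatives of terms by

$$\partial_x x=1,\qquad \partial_x y=0\quad(y\ne x),\qquad \partial_x f(t_1,\dots,t_n)=\sum_i f_i\,\partial_x t_i .$$

Let U be the quotient of Λ by the relations $\partial_xu=\partial_xv$, for all identities u≈v of V and all variables x. The **relation module** K is the left U-module with one generator [u,v] for each identity u≈v of V, and relations

- (K1) $[u,v]+[v,w]=[u,w]$;
- (K2) $[u\sigma,v\sigma]=[u,v]$ for every substitution σ;
- (K3) $[f(u_1,\dots,u_n),f(v_1,\dots,v_n)]=\sum_i f_i[u_i,v_i]$.

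Let **ρ(V)** be the least number of generators of K.

**Theorem A.** *Every variety satisfies μ(V) ≥ ρ(V). If V is presented by a finite complete system R, then K has a presentation with one generator per rule and one relation per critical pair. For R of any degree d,*

$$\mathbb Z/d\otimes_U K\cong\operatorname{coker}D(R).$$

*Hence ρ(V) ≥ #R−e(R) whenever (1) applies. For every N there is a complete system of degree zero with #R−e(R)=0 and ρ=μ=N.*

An *absorption identity* is an identity one side of which is a variable. Call V *absorption-definable* if it has a basis of such identities.

**Theorem B (main theorem).** *If V is finitely based and congruence modular, then*

$$\mu(V)=\begin{cases}\max(\rho(V),1)&\text{if }V\text{ is absorption-definable},\\ \max(\rho(V),2)&\text{otherwise}.\end{cases}$$

This covers all finitely based varieties of groups, rings, modules, quasigroups, loops and lattices, with arbitrary additional operations.

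A variety with a Mal'cev term m is always absorption-definable: use the Mal'cev identities and replace each u≈v by m(u,v,y)≈y. Thus **μ=max(ρ,1) for every finitely based congruence permutable variety**.

**Theorem C.** *Let W be a finitely based idempotent variety that is not congruence modular. Obtain $W_N$ by adding unary symbols $g_1,\dots,g_N$ and the axioms $g_j(x)\approx g_j(y)$. Then $\rho(W_N)\le\mu(W)$, but $\mu(W_N)\ge N$.*

So under any finite set of idempotent identities that does not force modularity, μ−ρ is unbounded. To my knowledge the three theorems are new, apart from special cases of Theorem B such as those listed above. Section 7 gives explicit consequences.

### Results used

Besides Birkhoff's completeness theorem and first-order compactness, we use the following.

**Gumm [4].** A congruence modular variety has ternary terms $d_0,\dots,d_n,q$ satisfying

- (G1) $d_0(x,z,y)\approx x$, and $d_i(x,z,x)\approx x$ for all i;
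- (G2) $d_i(x,w_i,y)\approx d_{i+1}(x,w_i,y)$ for i<n, where $w_i$ is x or y according to the parity of i, and $d_n(x,y,y)\approx q(x,y,y)$;
- (G3) $q(x,x,y)\approx y$.

Projections on a two-element set cannot satisfy these identities. Indeed, every $d_i$ would be the first projection, and q would be both the first and the third.

**Berman, Idziak, Marković, McKenzie, Valeriote and Willard [1].** A *cube term* is a term $t(x_1,\dots,x_n)$, n≥1, such that for each i there is $b\in\{x,y\}^n$ with $b_i=y$ and $V\models t(b)\approx x$. A variety with a cube term has an *edge term*. This is a term τ of some arity m≥3 with

$$\tau(y,y,x,x,\dots,x)\approx x,\qquad \tau(y,x,y,x,\dots,x)\approx x,$$

and τ(x,…,x,y,x,…,x)≈x whenever the single y is in a position j≥4.

**Dent, Kearnes and Szendrei [2].** For an idempotent variety W, define a subvariety W′ as follows. Whenever $W\models t(w_1,\dots,w_n)\approx x$ for variables $w_k$ with $w_i\neq x$, require t to be independent of its i-th argument. If W′ is trivial, then W is congruence modular.

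**Magari [11].** Every nontrivial variety contains a simple algebra.

## 2. Proof of Theorem A

For a one-hole context C, let ∂C be its derivative with respect to the hole. Relation (K1) gives [u,u]=0 and [v,u]=−[u,v]. Induction using (K3), together with (K2), gives

$$[t(\bar u),t(\bar v)]=\sum_i\partial_{x_i}t\,[u_i,v_i],\qquad \big[C[l\sigma],C[r\sigma]\big]=\partial C\,[l,r].\tag{2}$$

Every identity of V is derived from a basis by a finite chain of replacements. So the classes of any basis generate K, and μ≥ρ.

Similarly, the chain rule

$$\partial_xC[l\sigma]-\partial_xC[r\sigma]=\partial C\sum_z(\partial_zl-\partial_zr)\,\partial_x(z\sigma)$$

shows that the relations coming from any basis suffice to define U.

**The presentation.** Let R be complete. We adapt Squier's argument [18]. Let $U^R$ be the free module with basis $(\varepsilon_{l\to r})$. Give the step C[lσ]→C[rσ] the weight $\partial C\,\varepsilon_{l\to r}$, and give a path the sum of the weights of its steps.

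For each critical peak, extend its two steps to normalizing paths, using the strategy that defines D(R). Let Δ be the submodule generated by the differences of the weights of these pairs of paths. We claim that $K\cong U^R/\Delta$.

By (2), the assignment $\varepsilon_{l\to r}\mapsto[l,r]$ sends the weight of a path from u to v to [u,v]. It therefore induces a surjection $U^R/\Delta\to K$.

Any two steps from the same term extend to paths with a common endpoint and equal weights modulo Δ. There are three nontrivial cases.

- Steps at disjoint positions commute and keep their weights.
- A critical overlap is an instance of a critical peak in a context C. The difference of weights is ∂C times a generator of Δ, up to sign.
- Suppose one step is C[lσ]→C[rσ], and the other rewrites a copy of xσ by a step that has weight w within xσ. Rewrite all copies of xσ, either before or after applying l→r. The two weights are $\partial C(\partial_xl\cdot w+\varepsilon_{l\to r})$ and $\partial C(\varepsilon_{l\to r}+\partial_xr\cdot w)$. They are equal by the definition of U.

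By well-founded induction, all normalizing paths from a term t have the same weight ω(t) modulo Δ. Writing t↓ for the normal form, we obtain

$$\omega(t\sigma)=\omega(t)+\omega((t{\downarrow})\sigma),\qquad \omega(f(\bar t))=\sum_if_i\,\omega(t_i)+\omega(f(t_1{\downarrow},\dots,t_n{\downarrow})).$$

Hence [u,v]↦ω(u)−ω(v) respects (K1)–(K3). It sends [l,r] to $\varepsilon_{l\to r}$, which proves the claim.

**Comparison with (1).** Setting every $f_i$ equal to 1 turns $\partial_xt$ into the number of occurrences of x in t. This defines a ring homomorphism U→ℤ/d, under which weights become rule counts. Thus ℤ/d⊗K≅coker D(R). For d zero or prime, this cokernel needs exactly #R−e(R) generators.

**Unbounded improvement.** Take N binary symbols, each with the rule f(f(x,y),z)→f(x,f(y,z)). This system is complete and has degree zero. The relations of U are

$$f_1^2=f_1,\qquad f_2^2=f_2,\qquad f_1f_2=f_2f_1 .$$

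The only critical pairs are the N pentagons, which give the relations $(f_1+f_2-1)\varepsilon_f=0$.

The specialization $f_1=f_2=1$ kills K, so (1) gives 0. The specialization $f_1=1$, $f_2=0$ turns K into $\mathbb Z^N$. Hence ρ=μ=N. ∎

## 3. Recognizing the members of V

In Sections 3–5, V is finitely based and congruence modular.

**Lemma 1.** *Every element of K is the class of a single identity.*

*Proof.* Take Gumm terms, and write $\partial_k$ for the derivative in the k-th argument. In U, (G1) gives $\partial_2d_i=0$ and $\partial_1d_0=1$. Then (G2) gives $\partial_1q=1$, and (G3) gives $\partial_3q=1$. By (2),

$$[q(u,v,u'),q(v,v,v')]=[u,v]+[u',v'].$$

The set of classes is also closed under negation and under multiplication by each $f_i$. So it is all of K. ∎

An *absorption term* is a term $P(y;\bar z)$ with V⊨P≈y. The variables $\bar z$ are its *parameters*. Let A be any Σ-algebra, not necessarily in V. Call P **rigid in A** if there is a permutation g of A such that $P(a;\bar c)=g(a)$ for all a and $\bar c$. We then say that P *induces* g. Rigidity of a given term is a first-order condition.

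The *diagonal* of a term t is the unary term $\hat t(x)=t(x,\dots,x)$.

For the rest of this section, q is any term with V⊨q(x,x,y)≈y, and $p=\hat q$. For an identity α: u≈v of V, define an identity $M_\alpha$ and an absorption term $Q_\alpha$, with y a new variable:

$$M_\alpha:\ \ q(u,v,v)\approx p(u),\qquad\qquad Q_\alpha=q(u,p(v),y).$$

**Lemma 2.** *Let E be a set of identities of V whose classes generate K. Suppose that in a Σ-algebra A:*

1. *every absorption term is rigid;*
2. *$M_\alpha$ holds for every identity α of V;*
3. *$Q_\alpha\approx y$ holds for every α∈E.*

*Then A∈V.*

*Proof.* Let G be the monoid of permutations induced by absorption terms. Taking diagonals, each element of G is induced by a unary absorption term. By rigidity, p∈G and q(a,a,b)=pb.

For an identity u≈v of V, let γ∈G be induced by q(u,v,y). Hypothesis 2 gives

$$p\,u^A=\gamma\,v^A\quad\text{at every assignment}.\tag{3}$$

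Applied to g(x)≈h(x), for g,h∈G, this yields

$$q(ga,ha,b)=pgh^{-1}b.\tag{4}$$

In particular, if ga=ha for a single a, then $pgh^{-1}=p$, and so g=h.

Next we show that G is commutative. Apply (3) to q(x,x′,h(x″))≈q(x,x′,x″). This gives a permutation η with q(a,b,hc)=ηq(a,b,c) for all a,b,c. Taking a=b shows that ph=ηp. By (4),

$$pgha=q(ga,a,ha)=\eta\,q(ga,a,a)=\eta pga=phga .$$

Thus $\Gamma=\{gh^{-1}:g,h\in G\}$ is an abelian group acting freely on A. By (3), each identity u≈v of V determines a unique δ(u,v)∈Γ with

$$u^A=\delta(u,v)\,v^A\quad\text{at every assignment}.\tag{5}$$

Fix f∈Σ and an argument position i. Consider those γ∈Γ for which some γ′∈Γ satisfies

$$f(a_1,\dots,\gamma a_i,\dots,a_n)=\gamma'f(a_1,\dots,a_n)\quad\text{for all }\bar a .$$

They form a subgroup. By (5) it contains G, so it equals Γ. By freeness, γ↦γ′ is a well-defined endomorphism of Γ, which we take as the action of $f_i$.

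Writing Γ additively, it is now a Λ-module. Induction on terms gives

$$t(\gamma_1a_1,\dots,\gamma_na_n)=\Big(\sum_i\partial_{x_i}t\cdot\gamma_i\Big)\,t(\bar a).$$

Together with (5) and freeness, this shows that $\partial_xu$ and $\partial_xv$ act identically whenever V⊨u≈v. So Γ is a U-module. Uniqueness in (5) shows that δ respects (K1)–(K3), and hence defines a U-linear map K→Γ.

For u≈v in E, hypothesis 2 applied to u≈p(v), followed by hypothesis 3, gives pu=q(u,pv,pv)=pv in A. So δ vanishes on the generators of K, and therefore everywhere. By (5), A satisfies every identity of V. ∎

The next lemma imposes finitely many rigidity conditions by one identity. Obtaining bijectivity from nested terms is a classical device; compare [5, 14].

**Lemma 3.** *Let $(P_1,P_1'),\dots,(P_k,P_k')$ be pairs of absorption terms, and let Q be an absorption term. There is an identity I of V such that, in every model A of I:*

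1. *all $P_j$ and $P_j'$ are rigid;*
2. *if $P_j$ and $P'_j$ induce mutually inverse permutations for every j, then A⊨Q≈y.*

*Proof.* Compose terms in the variable y, giving each occurrence of a factor its own new parameters. Let $B_1,\dots,B_{2k}$ list the composites $P_jP_j'$ and $P_j'P_j$. Let I be

$$B_1\cdots B_{2k}\;Q\;B_{2k}\cdots B_1(y)\approx y .$$

In a model of I, the left copy of $B_1$ is surjective and the right copy is injective, for all parameter values. So $B_1$ is bijective for all parameter values, and so is the composite between its two copies. Repeating this argument shows that every $B_i$, and Q, is always bijective. Since $P_jP_j'$ and $P_j'P_j$ are always bijective, so are $P_j$ and $P_j'$.

The left side of I is now a product of permutations with disjoint parameter lists, and it always equals the identity map. Hence each factor is independent of its parameters. This proves 1. Under the hypothesis of 2, every $B_i$ is the identity map, and therefore so is Q. ∎

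To supply inverses, associate with each absorption term P the absorption term

$$P^*(y;x)=q\big(x,\hat P(p(x)),y\big).$$

Suppose that p, P and P* are rigid in A, and that A satisfies

$$q\big(x,\hat P(p(x)),\hat P(p(x))\big)\approx p(x).\tag{6}$$

Then the induced permutations satisfy $P^*Pp=p$, so $P^*=P^{-1}$. Note that (6) is $M_\alpha$ for the identity $\alpha: x\approx\hat P(p(x))$.

## 4. The bound μ ≤ max(ρ,2)

We use the composition of idempotent terms familiar from Taylor [19]. Put $s*t=s(t(\bar x_1),t(\bar x_2),t(\bar x_3))$ for ternary s, with disjoint variable lists $\bar x_i$.

The variables of $d_0*(d_1*\cdots*(d_n*q))$ are indexed by sequences $(j_0,\dots,j_{n+1})\in\{1,2,3\}^{n+2}$. Replace each by $x_{j_i}$. By idempotence, the result is equal in V to the i-th Gumm term. We may therefore assume that **all Gumm terms have syntactically the same diagonal p**. We use this q in the definitions of Section 3.

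Let $\mathcal P_0$ consist of the absorption terms $d_0(y,z,z')$ and $d_i(y,z,y)$, for 0≤i≤n.

**Lemma 4.** *Let $\mathcal N$ be a finite set of identities of V, and let β be an identity of V. There is an identity J of V with the following property. Every model of J in which the members of $\mathcal P_0$ are rigid satisfies $Q_\beta\approx y$, and satisfies $M_\alpha$ for all $\alpha\in\mathcal N$.*

*Proof.* List as $s_j(x,y;\bar z_j)\approx t_j(x,y;\bar z_j)$, for 1≤j≤k, the identities (G2) together with

$$d_i(x,u,y)\approx d_i(x,v,y)\qquad(0\le i\le n,\ \ u\approx v\text{ in }\mathcal N).\tag{7}$$

Here the variables of u and v are renamed to form pairwise disjoint parameter lists $\bar z_j$. Call all other variables *main*.

If the members of $\mathcal P_0$ are rigid, then p is a permutation, $d_0(a,c,b)=pa$, and

$$s_j(a,a;\bar c)=t_j(a,a;\bar c)=pa.\tag{8}$$

Put $S_0=T_0=x$ and

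$$S_j=s_j(S_{j-1},S'_{j-1};\bar z_j),\qquad T_j=t_j(T_{j-1},T'_{j-1};\bar z_j).$$

The prime renames the main variables to new ones, in the same way in both terms. Let J be $Q_\beta(S_k)\approx T_k$, where $S_k$ is substituted for y and the parameters of $Q_\beta$ are new. This is an identity of V.

Take a model of J in which the members of $\mathcal P_0$ are rigid. Giving all main variables the value a yields $Q_\beta(p^ka)=p^ka$. Hence $Q_\beta\approx y$ holds, and then so does $S_k\approx T_k$.

Suppose $S_j\approx T_j$ holds. Give the unprimed main variables the value a and the primed ones the value b. By (8), $s_j$ and $t_j$ agree at $(p^{j-1}a,p^{j-1}b;\bar c)$, so $s_j\approx t_j$ holds. Identifying primed with unprimed variables instead gives $pS_{j-1}=pT_{j-1}$, so $S_{j-1}\approx T_{j-1}$ holds. By descending induction, (G2) and (7) hold.

Finally, let u≈v be in $\mathcal N$, and let a and b be the values of u and v at some assignment. By (7), $d_i(a,a,b)=d_i(a,b,b)$ for every i. With (G2), this gives

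$$pa=d_0(a,b,b)=d_1(a,b,b)=\dots=d_n(a,b,b)=q(a,b,b).\qquad∎$$

The set $\mathcal P_0$ does not depend on $\mathcal N$. This prevents circularity in the next proof.

**Proposition 5.** *μ(V) ≤ max(ρ(V),2).*

*Proof.* Let k=max(ρ,2). By Lemma 1, choose identities $\alpha_1,\dots,\alpha_k$ whose classes generate K.

Since V is finitely based, Lemma 2 and compactness give a finite set $\mathcal P$ of absorption terms and a finite set $\mathcal N$ of identities of V such that the following conditions imply membership in V:

- every $P\in\mathcal P$ is rigid;
- $M_\alpha$ holds for every $\alpha\in\mathcal N$;
- $Q_{\alpha_i}\approx y$ holds for 1≤i≤k.

Enlarge $\mathcal P$ to contain $\mathcal P_0$ and p. Then enlarge $\mathcal N$ to contain $x\approx\hat P(p(x))$ for every $P\in\mathcal P$.

Let I come from Lemma 3, applied to the pairs $(P,P^*)$ for $P\in\mathcal P$ and to $Q_{\alpha_1}$. Let J come from Lemma 4, applied to $\mathcal N$ and $\alpha_2$. Consider the k identities of V

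$$I,\qquad J,\qquad Q_{\alpha_i}\approx y\quad(3\le i\le k).$$

In any model, I makes all P and $P^*$ rigid. Then J gives $Q_{\alpha_2}\approx y$ and all $M_\alpha$ with $\alpha\in\mathcal N$. These include (6), so $P^*=P^{-1}$ for all $P\in\mathcal P$. Now I gives $Q_{\alpha_1}\approx y$. The model therefore lies in V. ∎

## 5. When one axiom suffices

### 5.1 Absorption-definability yields an edge term

Terms are taken with a nonempty list of variables, some of which may not occur. Call $t(x_1,\dots,x_n)$ a *minor* of $t'(x_1,\dots,x_m)$ if $V\models t\approx t'(x_{\pi(1)},\dots,x_{\pi(m)})$ for some map π.

**Lemma 6.** *If V is absorption-definable, then any finitely many terms whose diagonals are equal in V are minors of a single term.*

*Proof.* For an absorption term P, write P(s) for P(s;x,…,x). On terms in the single variable x, let ⇒ be the least relation such that:

- x⇒x;
- if $s_i\Rightarrow s_i'$ for all i, then $f(\bar s)\Rightarrow f(\bar s')$;
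- if s⇒s′, then s⇒P(s′) for every absorption term P.

This relation has the diamond property, by induction on s. Since absorption terms are closed under composition, two successors of $f(\bar s)$ have the forms $P(f(\bar s'))$ and $Q(f(\bar s''))$, with $s_i\Rightarrow s_i'$ and $s_i\Rightarrow s_i''$. Choose common successors $s_i'''$. Then $P(Q(f(\bar s''')))$ is a successor of both. The case s=x is the same.

As V is absorption-definable, terms in x that are equal in V are connected by ⇒-steps and their inverses. Hence the given diagonals have a common descendant s.

If $\hat t\Rightarrow s'$, then t is equal in V to a term with diagonal s′, by induction on the definition of ⇒. So each given term is equal in V to a term with diagonal s. Replacing the occurrences of x in s by distinct variables gives the required term. ∎

The next proof is inspired by cube term blockers [10, 13], but does not assume idempotence.

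**Proposition 7.** *An absorption-definable congruence modular variety has a cube term, and hence an edge term.*

*Proof.* Let F(x,y) and F(x) be the free algebras of V. For w∈F(x), let $F_w$ be the fibre over w of the map F(x,y)→F(x) that identifies y with x.

Call $L\subseteq F_w$ *large* if it has a *witness*: a term $t(x_1,\dots,x_n)$ such that for every i some $b\in\{x,y\}^n$ has $b_i=y$ and t(b)∈L. Otherwise call L *small*. We note three facts.

- If a minor of t′ is a witness, then so is t′.
- The whole fibre $F_w$ is large, with witness $w(x_1)$.
- Every large set has a finite large subset. By Zorn's lemma, every small set therefore lies in a maximal small set.

Let $\mathcal S_w$ be the set of nonempty maximal small subsets of $F_w$. Suppose V has no cube term. Then {x} is small, so $\mathcal S_x\neq\emptyset$.

*Claim.* Let f∈Σ, let $w=f(w_1,\dots,w_n)$, and let $L\subseteq F_w$ be small. If $Z=\{\bar a\in\prod_kF_{w_k}:f(\bar a)\in L\}$ is nonempty, then some projection $\mathrm{pr}_iZ$ is small.

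Here n≥1, since otherwise f with a dummy variable would be a witness for L. Suppose each $\mathrm{pr}_iZ$ has a witness $t_i$, with tuples $b^{ij}$. Choose $\bar a^{ij}\in Z$ with i-th entry $t_i(b^{ij})$. By Lemma 6, for each k there is a term $t_k'$ having $t_k$ and all the binary terms $a_k^{ij}$ as minors.

Then $f(t_1',\dots,t_n')$, on disjoint variable lists, is a witness for L. Indeed, any chosen variable of $t_i'$ equals y in a tuple at which $t_i'$ takes some value $t_i(b^{ij})$, and each other $t_k'$ can take the value $a^{ij}_k$. This contradiction proves the claim.

We now build an algebra A. Its elements are the pairs (w,φ) with w∈F(x) and $\varphi:\mathcal S_w\to\{0,1\}$. Put

$$f\big((w_1,\varphi_1),\dots,(w_n,\varphi_n)\big)=(f(\bar w),\varphi),$$

where φ(L) is defined as follows. If the set Z of the claim is empty, let φ(L)=0. Otherwise fix i and $L'\in\mathcal S_{w_i}$ with $\mathrm{pr}_iZ\subseteq L'$, depending only on $(f,\bar w,L)$, and let $\varphi(L)=\varphi_i(L')$.

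This description extends to every term t:

(∗) If $L\in\mathcal S_{t(\bar w)}$ and $Z=\{\bar a\in\prod_k F_{w_k}:t(\bar a)\in L\}$ is nonempty, then there are i and $L'\in\mathcal S_{w_i}$ with $\mathrm{pr}_iZ\subseteq L'$ such that the L-coordinate of $t^A((w_k,\varphi_k)_k)$ is always $\varphi_i(L')$.

For a variable this is clear. For $t=f(t_1,\dots,t_m)$, the definition of A selects some k and L″ such that $t_k(\bar a)\in L''$ for all $\bar a\in Z$. Apply the induction hypothesis to $t_k$ and L″.

For an absorption term, Z is the product of L with whole fibres. Whole fibres are large, so i must be the position of y, and L′=L by maximality. Thus A satisfies all absorption identities of V, and so A∈V.

Now fix $L\in\mathcal S_x$, let t be idempotent, and take all $w_k=x$. Then Z contains every constant tuple from L, so again L′=L. The surjection (x,φ)↦φ(L) therefore turns every idempotent term into a projection on {0,1}. This is impossible for Gumm terms. ∎

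### 5.2 Constructing the axiom

Let τ be an m-ary edge term. From now on, the definitions of Section 3 refer to the following q:

$$\begin{aligned}q(x,z,y)&=\tau(z,x,y,y,\dots,y),\\ r(x,y)&=\tau(y,x,y,x,\dots,x),\\ c_j(x,z,y)&=\tau(y,x,y,x,\dots,x,z,y,\dots,y)\qquad(z\text{ in position }j,\ 4\le j\le m).\end{aligned}$$

V satisfies q(x,x,y)≈y, r(x,y)≈x and $c_j(x,z,x)\approx x$. The following are *syntactic* equalities:

$$q(x,y,y)=c_4(x,y,y),\qquad c_j(x,x,y)=c_{j+1}(x,y,y),\qquad c_m(x,x,y)=r(x,y).\tag{9}$$

For m=3, read (9) as q(x,y,y)=r(x,y).

Let g and h be unary absorption terms. If r(y,z) and all $c_j(g(y),z,h(y))$ are rigid in an algebra, then r(a,b)=pa, and (9) gives

$$q(ga,ha,ha)=pga,\qquad c_j(ga,b,ha)=pga\qquad\text{for all }a,b,j.\tag{10}$$

**Lemma 8.** *For this q, an algebra A satisfying hypotheses 1 and 3 of Lemma 2 satisfies every absorption identity of V.*

*Proof.* By (10) and rigidity of q(g(x),h(x),y), formula (4) holds in A. Also (6) holds, so $P^*=P^{-1}$ for every absorption term P.

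Write s∼t if V⊨s≈t and, for every context C and substitution σ such that C[sσ] is an absorption term in y, the terms C[sσ] and C[tσ] induce the same permutation of A. This is an equivalence relation closed under contexts and substitutions, hence an equational theory. It contains every identity valid in both V and A. Let B be its free algebra on countably many generators. We check the hypotheses of Lemma 2 for B.

Hypothesis 3 passes from A to B. So does hypothesis 1, because the identities

$$P(y;\bar z)\approx\hat P(y),\qquad \widehat{P^*}(\hat P(y))\approx y,\qquad \hat P(\widehat{P^*}(y))\approx y$$

hold in both V and A.

For hypothesis 2, we first show that

$$c_j(s,u,t)\sim c_j(s,v,t)\tag{11}$$

for all terms s,t and all identities u≈v of V. This family of pairs is closed under substitution, so only contexts need to be considered. Suppose $C[c_j(s,u,t)]$ and $C[c_j(s,v,t)]$ are absorption terms inducing g and h. With new variables x′, x″, y′, the term

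$$q\big(C[c_j(x',u,x'')],\ C[c_j(x',v,x'')],\ y'\big)$$

is an absorption term in y′, and so is rigid in A. When x′ and x″ have equal values, its first two arguments agree, by rigidity of $c_j(y,z,y)$. So it induces p. When x′ and x″ take the values of s and t, formula (4) shows that it induces $pgh^{-1}$. Hence g=h, proving (11).

By (9) and (11), q(u,v,v)∼r(u,v). Also r(u,v)∼p(u), since r(x,y)≈p(x) holds in V and in A. This is hypothesis 2.

Lemma 2 gives B∈V. Thus P∼y for every absorption term P, so P induces the identity map of A. ∎

**Proposition 9.** *If V is absorption-definable and ρ(V)≤1, then V is one-based.*

*Proof.* Take an edge term by Proposition 7. By Lemma 1, take an identity α whose class generates K. By Lemma 8, absorption-definability and compactness, there is a finite set $\mathcal P$ of absorption terms whose rigidity, together with $Q_\alpha\approx y$, implies membership in V. Include p(y) and r(y,z) in $\mathcal P$.

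Apply Lemma 3 to $Q_\alpha$ and the pairs

$$(P,\,P^*),\qquad\big(c_j(y,z,\hat P(p(y))),\ p^*\big)\qquad(P\in\mathcal P,\ 4\le j\le m).$$

In a model of the resulting identity, all these terms are rigid. Use (10) with g(y)=y and $h(y)=\hat P(p(y))$. It gives (6), so $P^*=P^{-1}$ for all $P\in\mathcal P$, and in particular $p^*=p^{-1}$. It also shows that each $c_j(y,z,\hat P(p(y)))$ induces p.

All the pairs are therefore mutually inverse. Hence $Q_\alpha\approx y$ holds, and the model lies in V. ∎

**Proof of Theorem B.** Theorem A and Proposition 5 give ρ≤μ≤max(ρ,2).

The variety V satisfies an identity t≈x in which t is not the term x. Indeed, either some Gumm term is not a variable and we take its diagonal, or V is trivial. A derivation of t≈x must rewrite the term x, so every basis of V contains an absorption identity. Thus μ≥1, and μ=1 forces V to be absorption-definable. Proposition 9 settles the remaining case. ∎

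## 6. Proof of Theorem C

By (K2), $[g_j(x),g_j(y)]=[g_j(x),g_j(x)]=0$. So the relation module of $W_N$ is generated by the classes of a basis of W, and $\rho(W_N)\le\mu(W)$.

For the lower bound we collapse some fibres of a product, as in the pentagons used by Opršal [16]. By [2] and [11], there is a simple algebra A∈W′. Let B be the free W-algebra on x,y. Let L be the set of b∈B for which there are a term $t(z,\bar z)$ and a tuple $\bar b$ such that $t^B(b,\bar b)=x$ and $t^A$ depends on z. Clearly x∈L.

We have y∉L. For suppose $t(y,b_1(x,y),\dots,b_n(x,y))=x$ in B. By the definition of W′, the term $t(z,b_1(z_1,z_1'),\dots,b_n(z_n,z_n'))$ is independent of z in A. Putting $z_i=z_i'$ and using idempotence shows that $t^A$ is independent of z.

Next we prove:

(†) *If $s^A$ depends on its i-th argument and $s^B(b_1,\dots,b_n)\in L$, then $b_i\in L$.*

Put $w=s^B(b_1,\dots,b_n)$, and let t and $\bar b$ witness w∈L. Choose distinct values a,a′ of $s^A$ at tuples that differ only in position i. Choose $\bar a$ such that $t^A(-,\bar a)$ is nonconstant.

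As A is simple, the images of the pair (a,a′) under unary polynomials generate the full equivalence relation. Hence there are a term h and a tuple $\bar c$ with $t(h(a,\bar c),\bar a)\ne t(h(a',\bar c),\bar a)$. So the term $t(h(s(\bar x),\bar z'),\bar z)$ depends on $x_i$ in A. In B it takes the value x at $\bar x=(b_1,\dots,b_n)$, $\bar z'=(w,\dots,w)$, $\bar z=\bar b$, because h is idempotent. This proves (†).

For 1≤j≤N, let $A_j$ be the quotient of $B^N\times A$ that identifies (b,a) with (b,a′) whenever b(j)∉L. This relation is a congruence by (†).

Let $e_i\in B^N$ have x in coordinate i and y elsewhere, and fix $a_0\in A$. In $A_j$, interpret $g_i$ for i≠j as the constant $(e_i,a_0)$. Interpret $g_j$ as a nonconstant map into the uncollapsed fibre $\{e_j\}\times A$. Then $A_j\notin W_N$.

Let u≈v be an identity of $W_N$. Replace its outermost subterms of the form $g_i(\cdots)$ by new variables, each labelled with its index i. This gives terms s,t in the signature of W. Say that the identity *involves* i if $s^A$ or $t^A$ depends on a variable labelled i.

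The $B^N$-components of u and v always agree in $A_j$, because $B^N$ with the constants $e_i$ lies in $W_N$. There are two cases in which the identity holds in $A_j$.

- If it involves some i≠j, then $e_i(j)=y\notin L$. By (†), the common component b has b(j)∉L, so both sides lie in one collapsed fibre.
- If it does not involve j, both sides keep their values when $g_j$ is replaced by the constant $(e_j,a_0)$. The resulting algebra lies in $W_N$.

So an identity that fails in $A_j$ involves j and no other index. Each identity of $W_N$ therefore fails in at most one $A_j$. A basis must exclude all N of these algebras, so $\mu(W_N)\ge N$. ∎

## 7. Consequences

**Corollary 10.** *A finitely based congruence distributive variety has μ=1 if it is absorption-definable, and μ=2 otherwise.*

*Proof.* Jónsson terms are Gumm terms with q(x,z,y)=y. The equality $\partial_1q=1$ from Lemma 1 then reads 0=1. So U=0 and ρ=0. ∎

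This contains the one-basedness theorem of [17] quoted in the introduction. Often K can be found without any rewriting.

**Proposition 11.** *Suppose Σ is finite and V has a term o=o(x) with V⊨o(x)≈o(y) and V⊨f(o,…,o)≈o for all f∈Σ. Then $K\oplus U\cong U^\Sigma$.*

*Proof.* Define θ from terms to $U^\Sigma$ by θ(x)=0 for variables and $\theta(f(\bar t))=\varepsilon_f+\sum_i f_i\theta(t_i)$. Then $\theta(t\sigma)=\theta(t)+\sum_x\partial_xt\,\theta(x\sigma)$. So j[u,v]=θ(u)−θ(v) defines a linear map $j:K\to U^\Sigma$. Define linear maps $\beta:U^\Sigma\to U$ and $s:U^\Sigma\to K$ by

$$\beta(\varepsilon_f)=\sum_if_i-1,\qquad s(\varepsilon_f)=[f(o,\dots,o),o].$$

Induction gives $\beta\theta(t)=\sum_x\partial_xt-1$ and sθ(t)=[t(o,…,o),o]. Hence βj=0, βθ(o)=−1 and sj=id. Also js(v)=v+β(v)θ(o), as one checks on the basis. So β is surjective, and j identifies K with its kernel. ∎

For a variety of groups or loops, the axioms force each $f_i$ to be ±1. Thus U is a quotient of ℤ, and it is nonzero exactly when the variety contains a nontrivial abelian group. In that case ρ=|Σ|−1.

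This recovers Tarski's value μ=2 for nontrivial finitely based group varieties in the signature $(\cdot,{}^{-1},1)$. It also shows that a finitely based variety of loops in the signature $(\cdot,\backslash,/,1)$ has **μ=3** if it contains a nontrivial abelian group, and **μ=1** otherwise.

Finally, the classical homological lower bound for the number of relators of a group becomes an equality when one counts identities.

**Corollary 12.** *Let H=F/N be a finitely presented group, with F free on $c_1,\dots,c_n$. Let V be the variety of groups with constants $c_1,\dots,c_n$ satisfying the relations of H, in the signature $(\cdot,{}^{-1},1,c_1,\dots,c_n)$. Then*

$$\mu(V)=2+n-\operatorname{rank}H_1(H;\mathbb Z)+s\big(H_2(H;\mathbb Z)\big),$$

*where s denotes the least number of generators.*

*Proof.* Here U=ℤ. Let $K_0\cong\mathbb Z^2$ be the relation module of the variety of groups. Replacing each $c_i$ by 1 retracts K onto $K_0$. So $K\cong K_0\oplus K'$ with $K'=K/K_0$.

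Consequences of the group axioms vanish in K′. By (K3), r↦[r,1] therefore defines a homomorphism N/[F,N]→K′. It is surjective, because [u,v]=[u(1,…,1)v(1,…,1)⁻¹,1] in K′.

Conversely, if V⊨u≈v, then uv⁻¹ is a product of conjugates of elements of N. Since N/[F,N] is central in F/[F,N], the value of uv⁻¹ in that group lies in N/[F,N] and is independent of the assignment. This value respects (K1)–(K3), vanishes on $K_0$, and gives the inverse map.

By Hopf's formula, $N/[F,N]\cong H_2(H;\mathbb Z)\oplus\mathbb Z^{\,n-\operatorname{rank}H_1(H;\mathbb Z)}$. Apply Theorem B. ∎

**Computability.** Given a finite complete system, any homomorphism from U to ℤ or ℤ/m turns the presentation of Section 2 into a computable lower bound. When U is a known quotient of ℤ, it computes ρ exactly. We do not claim an algorithm for ρ over arbitrary U, and the compactness arguments give no useful bound on the lengths of the axioms.

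## References

1. J. Berman, P. Idziak, P. Marković, R. McKenzie, M. Valeriote, R. Willard, Varieties with few subalgebras of powers, *Trans. Amer. Math. Soc.* 362 (2010).
2. T. Dent, K. Kearnes, Á. Szendrei, An easy test for congruence modularity, *Algebra Universalis* 67 (2012).
3. R. H. Fox, Free differential calculus I, *Ann. of Math.* 57 (1953).
4. H. P. Gumm, Congruence modularity is permutability composed with distributivity, *Arch. Math.* 36 (1981).
5. G. Higman, B. H. Neumann, Groups as groupoids with one law, *Publ. Math. Debrecen* 2 (1952).
6. M. Ikebuchi, A lower bound of the number of rewrite rules obtained by homological methods, *Log. Methods Comput. Sci.* 18(3) (2022); arXiv:2002.11942.
7. M. Ikebuchi, Homological invariants of higher-order equational theories, arXiv:2505.10149.
8. M. Ikebuchi, Anick resolution for Lawvere theories from algebraic discrete Morse theory, arXiv:2603.28382.
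9. B. Jónsson, Algebras whose congruence lattices are distributive, *Math. Scand.* 21 (1967).
10. K. Kearnes, Á. Szendrei, Cube term blockers without finiteness, arXiv:1609.02605.
11. R. Magari, Una dimostrazione del fatto che ogni varietà ammette algebre semplici, *Ann. Univ. Ferrara* 14 (1969).
12. P. Malbos, S. Mimram, Homological computations for term rewriting systems, *FSCD* 2016.
13. P. Marković, M. Maróti, R. McKenzie, Finitely related clones and algebras with cube terms, *Order* 29 (2012).
14. R. McKenzie, Equational bases for lattice theories, *Math. Scand.* 27 (1970).
15. G. McNulty, Minimum bases for equational theories of groups and rings: the work of Alfred Tarski and Thomas Green, *Ann. Pure Appl. Logic* 127 (2004).
16. J. Opršal, Taylor's modularity conjecture and related problems for idempotent varieties, *Order* 35 (2018).
17. R. Padmanabhan, R. W. Quackenbush, Equational theories of algebras with distributive congruences, *Proc. Amer. Math. Soc.* 41 (1973).
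18. C. Squier, Word problems and a homological finiteness condition for monoids, *J. Pure Appl. Algebra* 49 (1987).
19. W. Taylor, Varieties obeying homotopy laws, *Canad. J. Math.* 29 (1977).
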